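# Score estimation in high dimensions: a log-Sobolev inequality suffices

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many samples are needed to learn a density on $\mathbb R^d$ and its score when $d$ is large, assuming only a Lipschitz score and a log-Sobolev inequality. For $m\le d$, a single score matching estimator based on $\binom{d+m}{m}^{O(1)}$ samples has score error $O(d/m)$, KL error $O(d/m^2)$ and squared Wasserstein error $O(d/m^3)$. After Gaussian smoothing with a small variance $t$, each bound gains a factor $e^{-mt}$. Thus polynomially many samples give any fixed accuracy per coordinate, and $d^{O(\log d)}$ samples give any fixed total accuracy at a fixed noise level. These bounds match known lower bounds for nearly Gaussian densities, up to constants in the exponent.

Earlier upper bounds of this form assumed bounded posterior covariances at every noise level and relied on low-degree polynomials. We show that polynomial approximation fails in our setting: for every $\beta<1$, there are such densities whose scores are far from all polynomials of degree $d^\beta$.

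## 1 Introduction

Langevin algorithms and score-based generative models (SGMs) access a density $\rho$ through its score $\nabla\log\rho$. When the score is known, there is a standard sufficient condition for efficient sampling without convexity: the score is Lipschitz and $\rho$ satisfies a log-Sobolev inequality [VW19].

Less is known about the cost of learning the score. Wibisono, Wu and Yang [WWY24] proved that the minimax rate over subgaussian densities with Lipschitz scores is $\tilde\Theta(n^{-2/(d+4)})$, and their sample bound for SGMs is exponential in $d$. They asked for a meaningful class on which the dependence on $d$ is milder. We show that the class used in sampling theory is one.

For $L\ge1$, let $\mathcal C_L$ be the set of densities $\rho=e^{-V}$ on $\mathbb R^d$, with $V\in C^2$, such that

$$\|\nabla^2V\|_{\rm op}\le L\ \text{ everywhere},\qquad \mathrm{KL}(\mu\|\rho)\le\tfrac12\,\mathrm{FI}(\mu\|\rho)\ \text{ for all }\mu .$$

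Here $\mathrm{FI}(\mu\|\rho)=\mathbb E_\mu|\nabla\log\mu-\nabla\log\rho|^2$. Any other log-Sobolev constant reduces to this one by scaling, so $L$ is a condition number.

We observe $n$ i.i.d. samples from an unknown $\rho^*\in\mathcal C_L$ and return a density $\hat\rho$. With $\rho_t=\rho*\mathcal N(0,tI_d)$, the **score error at noise level $t$** is $\mathrm{FI}(\rho_t^*\|\hat\rho_t)$. At $t=0$ this is the loss of [WWY24]. The squared norm of the score has order $d$, so an error of $\varepsilon d$ is a fixed relative error.

The contributions are as follows.

1. **Upper bounds.** For every integer $m\ge1$, let
$$N_m=e^m(1+d/m)^m .$$
With $N_m^{O(1)}$ samples, one estimator has score error $O(e^{-mt}d/m)$ at all small $t\ge0$, with corresponding KL and Wasserstein bounds (Theorem 1).

2. **Optimality.** Combined with the lower bounds of Baliga [Bal26], this determines the logarithm of the sample complexity up to constants (Corollary 1). On that scale, the whole class $\mathcal C_L$ is no harder to learn than its strongly log-concave members.

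3. **Failure of polynomial approximation.** For suitable constant $L$, polynomials of degree $d^{0.99}$ cannot reach a small constant relative error on $\mathcal C_L$ (Theorem 2). Polynomial regression then needs $\exp(d^{0.99})$ features for a task that takes $\mathrm{poly}(d)$ samples.

4. **Generative models.** An SGM can learn any target in $\mathcal C_L$ to constant total variation error from $e^{O(\sqrt d\log d)}$ samples. Stopped at a fixed noise level, it learns the smoothed target from $d^{O(\log d)}$ samples. Mixtures cost a factor linear in the number of components (Section 3).

The results concern sample size. The estimator is not computationally efficient, and the constants in the exponents depend on $L$.

### 1.1 Main idea

We bound the metric entropy of $\mathcal C_L$ by repeatedly splitting it into smaller cells. Suppose that the scores in one cell are within $L^2$ distance $r$ of each other, and fix a member $\rho^0$. The cell is refined in three steps.

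**Noise makes score differences regular.** Add noise of variance $1/m$. The dissipation of relative Fisher information shows that the derivative of each score difference then has norm $O(r\sqrt m)$.

**A short run of a sampler encodes a density.** Start from a sample of $\rho^0$ and run a Markov chain with stationary law $\rho$. By the log-Sobolev inequality, a *constant* number of steps brings the law within a small multiple of $r$ of $\rho$. The output is a function of the starting point and $O(d)$ Gaussian variables. Subtract the output of the chain for $\rho^0$ driven by the same variables. The difference has norm $O(r)$, and its derivative has norm $O(r\sqrt m)$. Every density in the cell is now represented by a regular function on one fixed probability space.

**There are few regular functions.** That space also satisfies a log-Sobolev inequality. By hypercontractivity, its Langevin generator has only $N_m^{O(1)}$ eigenvalues of size $O(m)$. Quantizing the coefficients on these eigenfunctions shrinks the cell by any desired constant factor.

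By noise level $t$ we have refined $mt$ times, which gives the factor $e^{-mt}$. The eigenfunctions change from cell to cell, so no fixed feature space is used.

### 1.2 Related work

**Score estimation.** Rates in fixed dimension appear in [OAS23, WWY24, DKXZ24]. Better dependence on $d$ is known for data near a subspace [CHZW23], factorized densities [FGL25] and Gaussian mixtures [GKL24]. Koehler, Heckett and Risteski [KHR23] relate isoperimetry to the efficiency of score matching within a given model. Here isoperimetry bounds the size of the model itself.

**Growing dimension.** The closest work is [Bal26]. It obtains the three rates above, and the cost of the score at each noise level, on the class $\mathcal T_d(K)$ of densities with $K$-Lipschitz score such that

$$\mathrm{Cov}(X\mid X+\sqrt tZ=y)\preceq KI_d\qquad\text{for all }t>0,\ y\in\mathbb R^d .$$

Such densities are Lipschitz images of a Gaussian under the heat flow map of [KM12], so after scaling they lie in some $\mathcal C_L$. The upper bounds in [Bal26] use moment matching and polynomial regression; see [BK25, Biz26] for related approximation results. On $\mathcal T_d(K)$, degree $m$ approximates the score to error $O_K(d/m)$ [Bal26, Lemmas 10 and 46]. Theorem 2 shows that this mechanism is absent on $\mathcal C_L$.

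We use Baliga's lower bounds, and pass from noisy scores to KL and Wasserstein errors as that paper does. Its Theorem 8 also shows that smoothness and subgaussian tails alone can require $e^{\Omega(d)}$ samples to learn the law.

**Sampling and spectral estimates.** Our Markov chain is the restart sampler of [XDC+23]. Its entropy contraction is the forward step in the analysis of the proximal sampler [CCSW22]. The dissipation formula for relative Fisher information is known [KO24, Wib25]. Counting eigenvalues by combining hypercontractivity with Wang's Harnack inequality [Wan97] is also a known method; see [Mil18].

### 1.3 Notations and definitions

Constants in $\lesssim$, $O(\cdot)$ and $\Theta(\cdot)$ depend only on $L$ unless stated otherwise. We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|$ for its $L^2$ norm. The letter $Z$ denotes an independent standard Gaussian vector. Set $t_0=1/(4L)$, and note that $N_m\ge e^m(1+d)$. For $\rho_t=e^{-V_t}$ and $\rho'_t=e^{-V'_t}$, define

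$$I_t(\rho,\rho')=\mathbb E_{\rho_t}|\nabla V_t-\nabla V_t'|^2,\qquad B_t(\rho,\rho')=\mathbb E_{\rho_t}|\nabla^2 V_t-\nabla^2 V_t'|^2 .$$

We say that $\nu$ satisfies $\mathrm{LSI}(K)$ if $\mathrm{KL}(\cdot\|\nu)\le\frac K2\mathrm{FI}(\cdot\|\nu)$. We use the following standard consequences [BGL14].

- $\mathrm{Cov}(\nu)\preceq KI$, and every $1$-Lipschitz function is subgaussian with variance proxy $K$.
- $W_2^2(\mu,\nu)\le2K\,\mathrm{KL}(\mu\|\nu)$ for all $\mu$.
- The Langevin semigroup satisfies $\|P_\tau f\|_{L^q}\le\|f\|_{L^2}$ when $q-1\le e^{2\tau/K}$.
- Products preserve $\mathrm{LSI}(K)$, an $\ell$-Lipschitz image of $\nu$ satisfies $\mathrm{LSI}(\ell^2K)$, and $\nu_t$ satisfies $\mathrm{LSI}(K+t)$.

We also use de Bruijn's identity
$$\frac{d}{dt}\mathrm{KL}(\mu_t\|\nu_t)=-\frac12\mathrm{FI}(\mu_t\|\nu_t).\tag{1}$$

## 2 Main results

### 2.1 Score estimator via weighted score matching

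The main step is the following covering bound, proved in Appendix A.

**Proposition 1.** *For all integers $d,m\ge1$, the members of $\mathcal C_L$ whose mean has norm at most $6\sqrt{d+m}$ can be partitioned into at most $\exp(N_m^{C})$ cells, with $C=C(L)$, such that any $\rho,\rho'$ in the same cell satisfy*
$$I_t(\rho,\rho')\lesssim\frac dm\,e^{-2mt}\qquad\text{for all }t\in[0,t_0].$$

Let $\mathcal Q$ contain one density from each cell. For $\rho=e^{-V}\in\mathcal Q$, define the weighted score matching loss

$$f_\rho(x)=\int_0^{t_0}e^{mt}\,\mathbb E\big[(|\nabla V_t|^2-2\Delta V_t)(x+\sqrt tZ)\big]\,dt .$$

Given $X_1,\dots,X_n$, choose $\rho\in\mathcal Q$ minimizing $\sum_{i=2}^nf_\rho(X_i-X_1)$. Let $\hat\rho$ be its translate by $X_1$.

**Theorem 1.** *There is $C=C(L)$ such that the following holds for all $d,m\ge1$ and $n\ge N_m^C$. For every $\rho^*\in\mathcal C_L$ and every $t\in[0,t_0/2]$,*

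$$\mathbb E\,\mathrm{FI}(\rho^*_t\|\hat\rho_t)\lesssim\frac dm e^{-mt},\qquad
\mathbb E\,\mathrm{KL}(\rho^*_t\|\hat\rho_t)\lesssim\frac d{m^2}e^{-mt},\qquad
\mathbb E\,W_2^2(\rho^*_t,\hat\rho_t)\lesssim\frac d{m^3}e^{-mt}.$$

*Proof.* We use Lemmas 1 and 2 from Appendix A.1. If $m<4L$, the claims follow from Lemma 2(a) and (d). So assume $1/m\le t_0$, and put
$$\mathcal E(\rho)=\int_0^{t_0}e^{mt}I_t(\rho^*,\rho)\,dt .$$

**Bounding the weighted loss.** Condition on $X_1$ and translate it to the origin. The remaining samples have mean $b=\mathbb EX-X_1$.

Suppose first that $|b|\le6\sqrt{d+m}$. By Proposition 1, $\min_{\mathcal Q}\mathcal E\lesssim d/m^2$. Integration by parts [Hyv05] shows that $\mathcal E(\rho)-\mathbb E_{\rho^*}f_\rho$ does not depend on $\rho$. By Lemma 1(a),
$$|f_\rho(x)|\lesssim e^m(d+m+|x|^2),$$
so $f_\rho(X)$ has subexponential norm $O(e^m(d+m))$. Bernstein's inequality and a union bound give, for $n\ge 2\log(2|\mathcal Q|)$,

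$$\mathbb E[\mathcal E(\hat\rho)\mid X_1]\lesssim\frac d{m^2}+e^m(d+m)\sqrt{\frac{\log(2|\mathcal Q|)}n}.$$

The second term is at most $d/m^2$ when $n\ge N_m^C$ and $C$ is large.

By concentration of the norm, the event $|b|>6\sqrt{d+m}$ has probability at most $e^{-12(d+m)}$, and $\mathbb E|b|^4\lesssim d^2$. On that event, Lemma 2(a) gives $\mathcal E(\hat\rho)\lesssim e^m(d+m+|b|^2)$. By Cauchy–Schwarz, its contribution is $O(e^m(d+m)e^{-6(d+m)})$. Hence
$$\mathbb E\,\mathcal E(\hat\rho)\lesssim d/m^2.\tag{2}$$

**Score error.** Write $I_t=I_t(\rho^*,\hat\rho)$ and $\mathcal E=\mathcal E(\hat\rho)$. For $t\in[1/m,t_0]$, Lemma 2(b) gives
$$I_t\lesssim m\int_{t-1/m}^tI_u\,du\lesssim me^{-mt}\mathcal E.\tag{3}$$
For $t<1/m$, the same lemma gives $I_t\lesssim I_{1/m}+d/m$. With (2), this proves the first bound.

**KL and Wasserstein errors.** Let $t\le t_0/2$. Since $m^2e^{-mt_0/2}\lesssim1$, (3) gives $I_{t_0}\lesssim m^{-1}e^{-mt}\mathcal E$. By the definition of $\mathcal E$ and Cauchy–Schwarz,
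$$\int_t^{t_0}I_u\,du\le e^{-mt}\mathcal E,\qquad\Big(\int_t^{t_0}\sqrt{I_u}\,du\Big)^2\le \frac{e^{-mt}}m\,\mathcal E .$$
Lemma 2(d) and (2) give the other two bounds. ∎

### 2.2 Minimax lower bound

Let $\mathcal P_d$ be the set of densities with $\frac12I\preceq\nabla^2V\preceq2I$. Baliga [Bal26, Theorems 1, 4 and 6] proves that, for large $d$, the following sample sizes are necessary on $\mathcal P_d$:

- $\log n\gtrsim m\log(1+d/m)$ for expected score error $d/m$, when $m_0\le m\le d$;
- $\log n\gtrsim d^{1/3}\log d$, $\ d^{1/2}\log d$ and $d$ for fixed expected error in $W_2^2$, in total variation (below $1$) and in the score, respectively;
- $\log n\gtrsim m_t\log(1+d/m_t)$ for expected score error $1$ at noise level $t\in[0,1]$.

Here $m_0$ is a constant, and $m_t=\log(1+dt)/t$ is read as $d$ at $t=0$. Dividing the random vector by $\sqrt2$ maps $\mathcal P_d$ into $\mathcal C_4$, by the Bakry–Émery criterion. These lower bounds therefore apply to our class.

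**Corollary 1.** *Fix $L\ge4$. As $d\to\infty$, the minimax sample size $n^*$ over $\mathcal C_L$ is as follows.*

| Guarantee | $\log n^*$ |
|---|---|
| $\mathbb E\,\mathrm{FI}\le\varepsilon d$, for small fixed $\varepsilon$ | $\Theta(\varepsilon^{-1}\log d)$ |
| $\mathbb E\,W_2^2\le1$ | $\Theta(d^{1/3}\log d)$ |
| $\mathbb E\,\mathrm{TV}\le1/10$ | $\Theta(d^{1/2}\log d)$ |
| $\mathbb E\,\mathrm{FI}\le1$ | $\Theta(d)$ |
| $\mathbb E\,\mathrm{FI}\le1$ at noise level $t\le t_0/2$ | $\Theta(m_t\log(1+d/m_t))$ |

*Proof.* For the upper bounds, apply Theorem 1 with $m$ a large constant multiple of $1/\varepsilon$, $d^{1/3}$, $d^{1/2}$, $d$ and $m_t$, respectively. The third row uses Pinsker's inequality. The last uses $x/\log(1+x)\le1+x$ with $x=dt$. ∎

At a fixed positive noise level, the last row reads $n^*=d^{\Theta(\log d)}$.

### 2.3 Failure of polynomial approximation

The next result is proved in Appendix B.

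**Theorem 2.** *For every $\beta\in(0,1)$ there are $L,c>0$ such that, for all large $d$, some $\rho\in\mathcal C_L$ satisfies*
$$\mathbb E_\rho|\nabla\log\rho-P|^2\ge c\,d$$
*for every polynomial map $P:\mathbb R^d\to\mathbb R^d$ of degree at most $d^\beta$.*

In particular, these densities lie outside $\mathcal T_d(K)$ for every fixed $K$ once $d$ is large. They concentrate near a randomly embedded sphere that low-degree polynomials cannot detect. The use of a pseudorandom image of a Gaussian is in the spirit of [CLLM22]. Here the density must also have a globally Lipschitz score, and the conclusion needs no hardness assumption.

## 3 Application to SGM

An SGM needs scores at all noise levels. Up to a dilation, the Ornstein–Uhlenbeck marginal at time $\tau$ is $\rho^*_t$ with $t=e^{2\tau}-1$, so we keep the parameter $t$.

We use the scores $\nabla\log\hat\rho_u$. The reverse diffusion driven by them, started from $\hat\rho_T$ and stopped at level $t$, has law $\hat\rho_t$. Its discretization and initialization concern the known density $\hat\rho$ and need no further data.

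**Corollary 2.** *Let $\rho^*\in\mathcal C_L$, $\varepsilon\in(0,1)$ and $t\in[0,t_0/2]$. Suppose that*
$$\log n\ge C(L)\min\Big\{\frac{\sqrt d}\varepsilon,\ \frac{\log(2d/\varepsilon)}t\Big\}\log(2d).$$
*Then, for a suitable $m$,*
$$\mathbb E\int_t^\infty\mathrm{FI}(\rho_u^*\|\hat\rho_u)\,du\le\varepsilon^2\qquad\text{and}\qquad\mathbb E\,\mathrm{TV}(\rho^*_t,\hat\rho_t)\le\varepsilon .$$

*Proof.* Take $m$ to be a large constant multiple of the minimum. Since $\log N_m\lesssim m\log(2d)$, Theorem 1 gives $\mathbb E\,\mathrm{KL}(\rho_t^*\|\hat\rho_t)\le\varepsilon^2/2$. Apply (1) and Pinsker's inequality. ∎

For comparison, [WWY24, Corollary 1] uses $\log n\asymp d\log(d/\varepsilon)$ for subgaussian targets whose scores are Lipschitz at all noise levels. Corollary 2 assumes nothing about the scores at large noise.

A log-Sobolev inequality excludes well-separated modes, but the covering bound extends to mixtures.

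**Corollary 3.** *Let $\rho^*$ be a mixture of $M$ members of $\mathcal C_L$ whose means have norm at most $R$, and let $t\in[0,t_0/2]$. If $n\ge MN_m^{C(L)}\log(2+R)$, there is a density estimator $\hat q$ with $\mathbb E\,\mathrm{KL}(\rho^*_t\|\hat q)\lesssim e^{-mt}d/m^2$.*

*Proof.* Translate $\mathcal Q$ over a $1$-net of the ball of radius $R$, which has at most $(2R+1)^d$ points. By Proposition 1 and Lemma 2(d), each component is within KL error $O(e^{-mt}d/m^2)$ of one translate at level $t$.

Put $\eta=e^{-m}/m^2$. Round the weights up to multiples of $\eta/M$ and renormalize. There are at most $(3e/\eta)^M$ resulting weight vectors, and rounding adds at most $\eta$ to the KL error. We obtain a finite family $\mathcal Q'$ of smoothed mixtures with $\log|\mathcal Q'|\le MN_m^{O(1)}\log(2+R)$.

The progressive mixture estimator [YB99] has expected KL risk at most the best error in $\mathcal Q'$ plus $\log|\mathcal Q'|/n$. Apply it to the samples $X_i+\sqrt tZ_i$. ∎

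## 4 Discussion

The two assumptions that make sampling efficient also control the sample complexity of learning. On $\mathcal C_L$, the unsmoothed score still costs $e^{\Theta(d)}$ samples at constant total error. The score at fixed relative error costs polynomially many, and the smoothed law costs at most quasi-polynomially many.

Several questions remain open. Our estimator searches a very large net. Theorem 2 rules out polynomial regression as a substitute, but it is not a lower bound for all algorithms. The exponent $C(L)$ in our proof grows at least exponentially in $L$, and we do not know whether that is necessary. We also do not know whether a Poincaré inequality suffices, or whether the Lipschitz assumption can be dropped at positive noise.

## A Details for the proof of Theorem 1

### A.1 Regularity along the heat flow

**Lemma 1.** *Let $\rho\in\mathcal C_L$ have mean $b$, and let $0\le t\le2t_0$.*

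*(a) $\rho_t$ satisfies $\mathrm{LSI}(2)$, $\ \|\nabla^2V_t\|_{\rm op}\le2L$, and $|\nabla V_t(y)|\le2L(|y-b|+\sqrt{2d})$.*

*(b) If $t>0$, then $|\nabla^2V_t(y)-\nabla^2V_t(y')|\le6Lt^{-1/2}|y-y'|$.*

The norm in (b) is the Frobenius norm, and the constant does not depend on $d$.

*Proof.* (a) The first claim holds because $1+t\le2$. The Hessian bound for $t\le1/(2L)$ is proved in [WWY24, Appendix A.4]. The gradient bound follows from $\mathbb E_{\rho_t}\nabla V_t=0$ and $\mathrm{Cov}(\rho_t)\preceq2I$.

(b) Let $\pi$ be the law of $X\sim\rho$ given $X+\sqrt tZ=y$, and put $\bar X=X-\mathbb E_\pi X$. The potential of $\pi$ has Hessian at least $1/t-L\ge1/(2t)$, so its Poincaré constant is at most $2t$.

For a unit vector $e$, let $\phi=\partial_eV$. Then $\partial_eV_t(y)=\mathbb E_\pi\phi$, and two differentiations give
$$\partial_e\nabla^2V_t(y)=t^{-2}\,\mathrm{Cov}_\pi(\phi,\bar X\bar X^\top).$$
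We have $\mathrm{Var}_\pi\phi\le2tL^2$. For symmetric $A$ with $|A|=1$,
$$\mathrm{Var}_\pi(\bar X^\top A\bar X)\le8t\,\mathbb E_\pi|A\bar X|^2\le16t^2 .$$
Cauchy–Schwarz gives $|\partial_e\nabla^2V_t|\le4\sqrt2\,L/\sqrt t$. ∎

**Lemma 2.** *Let $\rho,\rho'\in\mathcal C_L$ have means $b,b'$. Write $I_t=I_t(\rho,\rho')$ and $B_t=B_t(\rho,\rho')$. For $0\le t\le u\le2t_0$:*

*(a) $I_t\lesssim d+|b-b'|^2$ and $B_t\lesssim d$.*

*(b) $I_u\lesssim I_t$ and $I_t\lesssim I_u+d(u-t)$.*

*(c) $B_u\lesssim I_t/(u-t)$ if $t<u$.*

*(d) $\mathrm{KL}(\rho_t\|\rho_t')\le I_u+\frac12\int_t^uI_s\,ds$ and $W_2(\rho_t,\rho'_t)\lesssim\sqrt{I_u}+\int_t^u\sqrt{I_s}\,ds$.*

*Proof.* Part (a) follows from Lemma 1(a).

For (b) and (c), let $v=\nabla V'_t-\nabla V_t$, $\ M=\nabla v$, and $\mathcal D=\frac12\Delta-\nabla V_t\cdot\nabla$. Differentiating $\partial_tV_t=\frac12\Delta V_t-\frac12|\nabla V_t|^2$ gives
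$$\partial_tv=\mathcal Dv-\nabla^2V_t'\,v,\qquad
\partial_tM=\mathcal DM-\nabla^2V'_t\,M-M\,\nabla^2V_t-\nabla^3V'_t[v].$$
If a tensor field satisfies $\partial_tw=\mathcal Dw+g$, integration by parts gives
$$\frac d{dt}\mathbb E_{\rho_t}|w|^2=-\mathbb E_{\rho_t}|\nabla w|^2+2\,\mathbb E_{\rho_t}\langle w,g\rangle .$$
These operations are justified for $t>0$. Indeed, $\rho_t$ has Gaussian tails. Derivatives of $V_t$ and $V_t'$ of order at least two are given by cumulants of strongly log-concave posteriors, so they are bounded locally uniformly in $t$. Also, $I_t$ is continuous at $0$ by dominated convergence.

Lemma 1 now gives
$$\Big|\frac{dI_t}{dt}+B_t\Big|\le4LI_t,\qquad\frac{dB_t}{dt}\le8LB_t+12L\sqrt{B_tI_t/t}.\tag{4}$$
Since $0\le B_t\lesssim d$, the first inequality and Gronwall's lemma prove (b).

The first inequality also gives $\int_t^uB_s\,ds\lesssim I_t$. So $B_s\lesssim I_t/(u-t)$ for some $s\in(t,u)$. Integrate the second inequality for $\sqrt B$ from $s$ to $u$. Since $x^{-1/2}$ is integrable at $0$, we get $\sqrt{B_u}\lesssim\sqrt{B_s}+\sqrt{I_t}$, which proves (c).

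The KL bound in (d) follows from (1) and $\mathrm{LSI}(2)$ for $\rho_u'$. For the Wasserstein bound, recall that the *probability flow*
$$\frac{dy}{ds}=\frac12\nabla V_s(y)\tag{5}$$
transports $\rho_s$ along the heat flow. Couple $\rho_u$ and $\rho'_u$ optimally, so that their $L^2$ distance is at most $2\sqrt{I_u}$. Run their two flows backward to time $t$. The $L^2$ distance $\delta$ grows at rate at most $L\delta+\frac12\sqrt{I_s}$, and Gronwall's lemma finishes the proof. ∎

### A.2 Counting regular functions

**Lemma 3.** *Let $\nu=e^{-U}$ be a smooth density on $\mathbb R^N$ with $\mathrm{LSI}(2)$ and $\nabla^2U\succeq-2LI$. Let $m\ge1$ and $\eta\in(0,1)$. The Lipschitz maps $H:\mathbb R^N\to\mathbb R^k$ with $\|H\|\le1$ and $\|\nabla H\|\le\sqrt m$ in $L^2(\nu)$ can be partitioned into at most $(9/\eta)^{kD}$ sets of $L^2(\nu)$-diameter at most $\eta$, where*
$$\log D\le C(L,\eta)\,m\,\big(1+\log(1+N/m)\big).$$

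*Proof.* We may assume that $\nu$ is centered. Let $P_\tau$ be the semigroup of $\mathcal L=\Delta-\nabla U\cdot\nabla$. Let $E$ be the spectral subspace of $-\mathcal L$ for $[0,\Lambda]$, where $\Lambda=16m/\eta^2$. We first bound $D=\dim E$.

Under the Hessian lower bound, Wang's Harnack inequality [Wan97] states that
$$(P_1g)^2(x)\le e^{A|x-y|^2}P_1(g^2)(y)\qquad\text{for all }x,y,$$
with a constant $A=A(L)\ge1$. Apply it to $|g|^{q/2}$, where $q\ge2$, and use Jensen's inequality. This gives
$$|P_1g(x)|^q\,e^{-A|x-y|^2}\le P_1|g|^q(y).$$
Integrate in $\nu(dy)$ and use Jensen's inequality again:
$$|P_1g(x)|\le\|g\|_{L^q}\,e^{A(|x|^2+2N)/q}.$$

Put $\tau=1+\log q$. Every $f\in E$ equals $P_\tau g$ for some $g$ with $\|g\|\le e^{\Lambda\tau}\|f\|$. Hypercontractivity gives $\|P_{\log q}\,g\|_{L^q}\le\|g\|$. Hence
$$|f(x)|\le(eq)^\Lambda e^{A(|x|^2+2N)/q}\|f\| .$$
Every finite orthonormal family $(\phi_i)$ in $E$ therefore satisfies
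$$\sum_i\phi_i(x)^2\le(eq)^{2\Lambda}e^{2A(|x|^2+2N)/q}.$$

Subgaussianity gives $\mathbb E_\nu e^{\lambda|X|^2}\le(1-4\lambda)^{-N/2}\le e^{4\lambda N}$ for $0\le\lambda\le1/8$. Take $q=16A(1+N/\Lambda)$ and integrate:
$$D\le(eq)^{2\Lambda}e^{12AN/q}\le(eq)^{2\Lambda}e^\Lambda .$$
This is the claimed bound on $D$.

By the spectral theorem, $H$ is within $\sqrt{m/\Lambda}=\eta/4$ of its coordinatewise projection on $E$. These projections lie in a unit ball of dimension $kD$, which is covered by $(9/\eta)^{kD}$ balls of radius $\eta/4$. ∎

### A.3 Refining a cell

**Lemma 4.** *Let $1/m\le t\le t_0$, $\ r>0$, $\ \eta\in(0,1)$ and $\rho^0\in\mathcal C_L$. Suppose that every $\rho$ in a set $\mathcal S\subset\mathcal C_L$ satisfies*
$$I_u(\rho^0,\rho)\le r^2,\qquad B_u(\rho^0,\rho)\le mr^2\qquad\text{for all }u\in[t,t+t_0].\tag{6}$$
*Then $\mathcal S$ can be partitioned into at most $\exp(N_m^{C(L,\eta)})$ cells such that $I_t(\rho,\rho')\le\eta^2r^2$ for all $\rho,\rho'$ in the same cell.*

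*Proof.* Put $\eta_1=\eta/(7L)$. In this proof, implied constants may also depend on $\eta$.

**The chain.** Let $\Phi^\rho$ be the flow (5) of $\rho$, run backward from level $t+t_0$ to level $t$. It pushes $\rho_{t+t_0}$ to $\rho_t$. For an integer $J$ chosen below, let
$$\omega=(Y_0,Z_1,\dots,Z_J)\sim\nu:=\rho^0_t\otimes\mathcal N(0,I_{Jd}),$$
and define
$$Y_j=\Phi^\rho\big(Y_{j-1}+\sqrt{t_0}\,Z_j\big),\qquad F^\rho(\omega)=Y_J .$$

By (1) and $\mathrm{LSI}(2)$, each addition of noise multiplies the KL divergence to the corresponding marginal of $\rho$ by at most $e^{-t_0/2}$. Applying $\Phi^\rho$ does not increase it. Initially, $\mathrm{KL}(\rho^0_t\|\rho_t)\le I_t(\rho^0,\rho)\le r^2$. Hence, for a suitable $J=J(L,\eta)$,
$$W_2\big(\mathrm{Law}(F^\rho),\rho_t\big)\le2e^{-Jt_0/4}\,r\le\eta_1r.\tag{7}$$

**Comparison with the reference chain.** Concatenate the $J$ backward flows into a path $y(\tau)$, $\ 0\le\tau\le Jt_0$. Let $u=u(\tau)\in[t,t+t_0]$ be the current noise level. Define $y^0$ and $F^0$ in the same way from $\rho^0$, using the same $\omega$. The reference chain is stationary, so $y^0(\tau)\sim\rho^0_{u(\tau)}$. By Lemma 1(a), $\|\nabla_\omega y^0\|_{\rm op}\lesssim1$.

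Let $\xi=y-y^0$. The two paths receive the same noise increments, so $\xi$ and $\nabla_\omega\xi$ are continuous in $\tau$ and vanish at $\tau=0$. Between noise increments,
$$\dot\xi=-\tfrac12g,\qquad\text{where}\quad g=\nabla V_u(y)-\nabla V^0_u(y^0).$$
By Lemma 1(a) and (6),
$$\|g\|\le2L\|\xi\|+r.\tag{8}$$
Gronwall's lemma gives $\|\xi\|+\|g\|\lesssim r$ along the whole path.

Next,
$$\nabla_\omega g=\nabla^2V_u(y)\,\nabla_\omega\xi+\big[\nabla^2V_u(y)-\nabla^2V_u^0(y^0)\big]\nabla_\omega y^0 .$$
Since $u\ge1/m$, Lemma 1(b) bounds the Frobenius norm of the bracket by
$$6L\sqrt m\,|\xi|+|\nabla^2V_u-\nabla^2V_u^0|(y^0).$$
By (6), this has $L^2$ norm $O(r\sqrt m)$. Thus
$$\|\nabla_\omega g\|\le2L\|\nabla_\omega\xi\|+O(r\sqrt m).\tag{9}$$
A second application of Gronwall's lemma gives $\|\nabla_\omega\xi\|+\|\nabla_\omega g\|\lesssim r\sqrt m$.

**Quantization.** At the final time, the pair $(\xi,g)$ is the Lipschitz map
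$$H^\rho=\big(F^\rho-F^0,\ \nabla V_t(F^\rho)-\nabla V^0_t(F^0)\big):\mathbb R^{(J+1)d}\to\mathbb R^{2d}.$$
We have shown that $\|H^\rho\|\lesssim r$ and $\|\nabla H^\rho\|\lesssim r\sqrt m$. The measure $\nu$ does not depend on $\rho$ and satisfies the hypotheses of Lemma 3. So $\mathcal S$ splits into $\exp(N_m^{O(1)})$ cells on which $\|H^\rho-H^{\rho'}\|\le\eta_1r$.

Take $\rho,\rho'$ in one cell. The field $w=\nabla V_t-\nabla V'_t$ is $4L$-Lipschitz. By (7),

$$\begin{aligned}
\sqrt{I_t(\rho,\rho')}&\le\|w(F^\rho)\|+4L\eta_1r\\
&\le\|\nabla V_t(F^\rho)-\nabla V'_t(F^{\rho'})\|+2L\|F^\rho-F^{\rho'}\|+4L\eta_1r\\
&\le(1+6L)\eta_1r\le\eta r.\qquad∎
\end{aligned}$$

### A.4 Proof of Proposition 1

If $m<4L$, one cell suffices by Lemma 2(a). Otherwise let $\delta=1/m\le t_0$. Say that a cell has *size $r^2$ at level $t$* if $I_t(\rho,\rho')\le r^2$ for all its ordered pairs. Whenever we apply Lemma 4, we take $\rho^0$ to be any member of the current cell.

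**Refinement at level $\delta$.** By Lemma 2(a), the whole class has size $O(d+m)$. Suppose that a cell has size $r^2\ge d/m$ at level $\delta$. For $u\in[\delta,\delta+t_0]$, Lemma 2(a) and (b) give
$$I_u\lesssim r^2,\qquad B_u\lesssim d\le mr^2 .$$
So (6) holds with $r$ replaced by a constant multiple of $r$. Lemma 4, with a small enough $\eta=\eta(L)$, splits the cell into cells of size $r^2/2$. After $O(1+\log m)$ rounds, all cells have size $d/m$ at level $\delta$.

**Refinement along the flow.** Suppose that a cell has size $r^2$ at level $j\delta$, and that $(j+1)\delta\le t_0$. For $u\in[(j+1)\delta,2t_0]$, Lemma 2(b) and (c) give
$$I_u\lesssim r^2,\qquad B_u\lesssim mr^2 .$$
Lemma 4, again with a small constant $\eta$, splits the cell into cells of size $e^{-2}r^2$ at level $(j+1)\delta$.

The partitions are nested. Any pair in a final cell therefore satisfies
$$I_{j\delta}\le\frac dm\,e^{-2(j-1)}\qquad\text{for all }j\ge1\text{ with }j\delta\le t_0 .$$
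Lemma 2(b) extends this, up to a constant, to the intermediate levels and to $[0,\delta]$.

There are $O(m)$ rounds, and each multiplies the number of cells by at most $\exp(N_m^{O(1)})$. Since $m\le N_m$, the total is $\exp(N_m^{O(1)})$. ∎

## B Proof of Theorem 2

Constants in this appendix depend only on $\beta$. Higher derivatives are measured in the operator norm of multilinear maps.

Let $D=\lfloor d^\beta\rfloor$, and fix an odd integer $p$ with $(1-\beta)(p-2)\ge14$. Put $k=\lfloor d/C_0\rfloor$ and $q=d-k-1$, where $C_0\ge10$ is a large constant.

### B.1 A random embedding

Let $g_1,\dots,g_q$ be independent standard Gaussian tensors in $(\mathbb R^k)^{\otimes p}$, and define
$$F(x)=\big(\langle g_i,x^{\otimes p}\rangle\big)_{i\le q},\qquad x\in S^{k-1}.$$

Consider the unit tensors that lie in $E^{\otimes p}$ for some subspace $E$ of dimension at most $p$. Each is a combination of unit rank-one tensors with coefficients of $\ell_1$ norm at most $p^{p/2}$. This set therefore has Gaussian width $O(\sqrt k)$. By Gordon's theorem [Gor88], if $C_0$ is large, then with probability $1-o(1)$ the map $T\mapsto(\langle g_i,T\rangle)_i/\sqrt q$ preserves norms on this set within a factor of $2$.

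For odd $p$ and unit vectors $x,x'$, we have $|x^{\otimes p}-x'^{\otimes p}|^2\ge\frac12|x-x'|^2$. Hence, with probability $1-o(1)$,

$$F/\sqrt q\text{ is bi-Lipschitz on }S^{k-1}\text{ with constants }O(1),\text{ and its derivatives of each fixed order are }O(1).\tag{10}$$

Now let $x$ be uniform on $S^{k-1}$. Given $F$ and $x$, let $\theta$ be uniform among the unit vectors of $\mathbb R^q$ orthogonal to the range of the tangential derivative $dF(x)$.

For fixed $x$, the value $F(x)$ is independent of $dF(x)$. So after averaging over $F$, the pair $(F(x),\theta)$ has the law of $(Z,\bar\theta)$, where $Z\sim\mathcal N(0,I_q)$ and $\bar\theta$ is independent and uniform on $S^{q-1}$. The next lemma compares this law with the law for a fixed $F$.

**Lemma 5.** *With probability $1-o(1)$ over $F$, every polynomial $Q$ on $\mathbb R^{2q}$ of degree at most $D$ satisfies*
$$\mathbb E\big[Q(F(x),\theta)^2\mid F\big]\ge\tfrac12\,\mathbb E\,Q(Z,\bar\theta)^2 .$$

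*Proof.* Let $\phi$ be the vector of an orthonormal basis of these polynomials under the law of $(Z,\bar\theta)$. It has at most $(2d)^D$ entries. Hypercontractivity in Gaussian space and on the sphere [Bec92] gives $\|Q\|_{L^4}\le3^{D/2}\|Q\|_{L^2}$ under this law. Hence $\mathbb E|\phi|^4\le(6d)^{2D}$.

Choose a measurable orthonormal tangent frame, and set
$$\zeta(x)=\big(F(x),\,dF(x)/\sqrt p\big).$$
For each $x$, this is a standard Gaussian vector in $\mathbb R^{qk}$. The cross-covariance of $\zeta(x)$ and $\zeta(x')$ has operator norm at most
$$\kappa=\min\{1,\ p\,|\langle x,x'\rangle|^{p-2}\}.$$
To see this, note that a unit linear combination of the entries involving $g_i$ pairs $g_i$ with a sum of $p$ tensors $x\otimes\cdots\otimes z\otimes\cdots\otimes x$, where $|z|\le p^{-1/2}$. The inner product of two such sums has $p^2$ terms, each at most $p^{-1}|\langle x,x'\rangle|^{p-2}$ in absolute value.

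For independent uniform $x,x'$ and $\ell\ge2$, we have $\mathbb E|\langle x,x'\rangle|^\ell\le(\ell/k)^{\ell/2}$. By the choice of $p$, for large $d$,
$$\mathbb E\,\kappa^j\le d^{-6j}\qquad\text{for }1\le j\le D+1.\tag{11}$$

Let $A(\zeta)=\mathbb E_\theta[\phi\phi^\top\mid\zeta]$. The Gram matrix given $F$ is $\Gamma=\mathbb E_xA(\zeta(x))$. Expand $A=\sum_\alpha A_\alpha h_\alpha$ in orthonormal Hermite polynomials, so that $A_0=I$. Hermite components of degree $j$ at $x$ and $x'$ have correlation at most $\kappa^j$, and components of different degrees are uncorrelated.

**Degrees $1\le j\le D$.** If $\|Q\|_{L^2}=1$, interpolation gives
$$\|Q^2\|_{L^{D/(D-1)}}\le\|Q^2\|_{L^2}^{2/D}\le9 .$$
Also $\|h_\alpha\|_{L^D}\le D^{j/2}$ when $|\alpha|=j$. By Hölder's inequality, $\|A_\alpha\|_{\rm op}\le9d^{j/2}$.

There are at most $d^{2j}$ indices of degree $j$, and (11) gives $\mathbb E|\mathbb E_xh_\alpha(\zeta(x))|\le d^{-3j}$. The expected operator norm of this part of $\Gamma$ is therefore at most $9\sum_{j\ge1}d^{-j/2}=o(1)$.

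**Degrees above $D$.** The expected squared Frobenius norm of this part of $\Gamma$ is at most
$$\mathbb E\kappa^{D+1}\cdot\mathbb E|A|^2\le d^{-6(D+1)}(6d)^{2D}=o(1).$$

Thus $\|\Gamma-I\|_{\rm op}\to0$ in probability. ∎

Fix an $F$ that satisfies both (10) and Lemma 5.

### B.2 Constructing the density

On the shell $\{a\in\mathbb R^k:\frac12<|a|<2\}$, define
$$f_\lambda(a)=\Big(a\cos\lambda,\ |a|\sin\lambda,\ \frac{F(a/|a|)}{\sqrt q}\sin\lambda\Big)\in\mathbb R^d,\qquad0\le\lambda\le\frac\pi2 .$$
By (10), these maps are uniformly bi-Lipschitz, with derivatives $O(1)$ of each fixed order. Let $\Pi_\lambda(a)$ be the projection on the normal space of $f_\lambda$ at $a$.

**A tubular neighborhood.** For a small constant $\epsilon$, consider the points
$$y=f_\lambda(a)+w,\qquad\tfrac23<|a|<\tfrac32,\quad w=\Pi_\lambda(a)w,\quad|w|<\epsilon .$$
This representation is unique. Indeed, two representations of the same point have $|a-a'|=O(\epsilon)$, and Taylor's formula gives
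$$|a-a'|^2\lesssim|f_\lambda(a)-f_\lambda(a')|^2=\langle f_\lambda(a)-f_\lambda(a'),\,w'-w\rangle\lesssim\epsilon|a-a'|^2 .$$

The point $a$ solves $\nabla f_\lambda(a)^\top(y-f_\lambda(a))=0$. The derivative of this equation in $a$ is $-\nabla f_\lambda^\top\nabla f_\lambda+O(\epsilon)$, whose inverse is $O(1)$. By the implicit function theorem, the tube is open, and $a,w$ are smooth functions of $(\lambda,y)$ with derivatives $O(1)$ of each fixed order.

**A diffeomorphism.** On the tube, consider the vector field
$$\partial_\lambda f_\lambda(a)+(\partial_\lambda\Pi_\lambda(a))\,w .$$
Multiply it by a fixed smooth cutoff in $(|a|,|w|^2)$ that is compactly supported in the tube and equals $1$ when $|a|\in[0.8,1.2]$ and $|w|\le\epsilon/2$. Extend the result by zero.

Let $G$ be its flow from $\lambda=0$ to $\pi/2$. Then $G$ is the identity outside a ball of radius $O(1)$. By Gronwall's lemma, the first three derivatives of $G$ and $G^{-1}$ are $O(1)$.

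On normal vectors, $\dot\Pi$ agrees with the antisymmetric matrix $\dot\Pi\Pi-\Pi\dot\Pi$. The flow of this matrix carries the normal spaces isometrically to one another. Therefore, where the cutoff equals $1$,
$$G(f_0(a)+w)=f_{\pi/2}(a)+S(a)w,\tag{12}$$
with $S(a)$ a linear isometry between the two normal spaces.

**The density.** For a small $\sigma>0$, let
$$e^{-U_0}=\mathcal N(0,I_k/k)\otimes\mathcal N(0,\sigma^2I_{d-k}/d),$$
and let $\mu=e^{-U}$ be its image under $G$. None of the constants so far depends on $\sigma$.

Since $G$ is $O(1)$-Lipschitz, $\mu$ satisfies $\mathrm{LSI}(O(1/d))$. Its potential is
$$U=U_0\circ G^{-1}-\log\det\nabla G^{-1}.$$
The first two derivatives of the log-determinant are $O(d)$, because they are traces of matrices of operator norm $O(1)$. Also, $\nabla^2G^{-1}$ vanishes outside a ball of radius $O(1)$. It follows that $\|\nabla^2U\|_{\rm op}\lesssim d/\sigma^2$ everywhere.

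Dilating $\mu$ by a small constant multiple of $\sqrt d$ thus gives a density $\rho\in\mathcal C_L$, with $L=O(\sigma^{-2})$. The dilation divides the score error by a factor of order $d$. It remains to choose a constant $\sigma$ for which
$$\|\nabla U-P\|_{L^2(\mu)}\ge d\qquad\text{whenever }\deg P\le D.\tag{13}$$

### B.3 Bounding the approximation error

Draw $a\sim\mathcal N(0,I_k/k)$ and put $x=a/|a|$. Let $w$ be Gaussian with variance $\sigma^2/d$ in the normal space of $f_{\pi/2}$ at $a$. We can write
$$w=(w_0,\,0,\,R\theta),\qquad y=f_{\pi/2}(a)+w=\Big(w_0,\ |a|,\ \frac{F(x)}{\sqrt q}+R\theta\Big),$$
where $(x,\theta)$ is as in Lemma 5 and is independent of $(w_0,|a|,R)$.

Take $\sigma<\min\{\epsilon,1\}/5$. The event
$$\mathcal A=\{\,0.9\le|a|\le1.1,\ \ |w|\le2\sigma,\ \ R\ge\sigma/2\,\}$$
depends only on $(w_0,|a|,R)$ and has probability $1-o(1)$. By (12), the law of $y$ on $\mathcal A$ is a restriction of $\mu$. Near these points,
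$$U_0(G^{-1}y)=\frac k2|a|^2+\frac d{2\sigma^2}|w|^2+\text{const}.$$
Since $\nabla_y|w|^2=2w$, we obtain
$$\Big|\nabla U(y)-\frac d{\sigma^2}\,w\Big|\lesssim d\qquad\text{on }\mathcal A.\tag{14}$$

Under the averaged law, no function of $Z/\sqrt q+R\bar\theta$ predicts $\bar\theta$ well. The mutual information between the two is at most $qR^2/2$, and $\mathbb Ee^{\langle v,\bar\theta\rangle}\le e^{|v|^2/(2q)}$. Let $\hat\theta$ be the posterior mean of $\bar\theta$, so that $|\hat\theta|\le1$. The variational formula for KL divergence gives
$$\mathbb E|\hat\theta|^2=\mathbb E\langle\hat\theta,\bar\theta\rangle\le R\le\tfrac12 .$$
Every predictor therefore has mean squared error at least $1/2$.

Now let $Q$ be a polynomial map of degree at most $D$, and condition on a value of $(w_0,|a|,R)$ in $\mathcal A$. Each of the last $q$ coordinates of $Q(y)-w$ is a polynomial in $(F(x),\theta)$ of degree at most $D$. Lemma 5 gives
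$$\mathbb E\big[|Q(y)-w|^2\mid w_0,|a|,R\big]\ge\frac{R^2}4\ge\frac{\sigma^2}{16}.$$

Take $Q=\sigma^2P/d$ and use (14). For large $d$,
$$\|\nabla U-P\|_{L^2(\mu)}\ge\frac d{5\sigma}-O(d),$$
where the implied constant does not depend on $\sigma$. A small enough constant $\sigma$ gives (13). ∎
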